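\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}
\newcommand{\TD}[1]{#1\text{-}\mathrm{TD}}
\newcommand{\tr}{\bigtriangledown}
\newcommand{\nX}{\overline{X}}
\newcommand{\nY}{\overline{Y}}
\newcommand{\nZ}{\overline{Z}}

\begin{document}

\title{\bf Near-perfect matchings in order-1 triangular-distance Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order-$k$ triangular-distance Delaunay graph of a planar point set joins two points if some downward equilateral triangle contains both of them and at most $k$ other points. For $n$ points in general position, the graph of order 0 always has a matching of size $\lceil\frac{n-1}{3}\rceil$, and this is tight. Biniaz, Maheshwari and Smid proved that the graph of order 2 has a perfect matching when $n$ is even. For order 1 they obtained a matching of size $\frac{2(n-1)}{5}$ and left the tight bound open. We settle this problem by showing that the graph of order 1 always has a matching of size $\lfloor\frac n2\rfloor$. We also show that at least $n-1$ points are needed to block this graph, which is tight for every odd $n$.
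\end{abstract}

\section{Introduction}

A {\it downward triangle} is an equilateral triangle with a horizontal side and with the opposite corner below that side. A finite set of points in the plane is in {\it general position} if no two of its points lie on a line parallel to a side of such a triangle. All point sets in this paper are in general position. For $k\ge 0$, the {\it order-$k$ triangular-distance Delaunay graph} $\TD{k}(P)$ has vertex set $P$, and two points are adjacent if some downward triangle contains both of them and at most $k$ other points of $P$. The graph $\TD{0}(P)$ was introduced by Chew~\cite{Ch} as a plane spanner, and it coincides with the half-$\Theta_6$-graph~\cite{BGHI}.

Dillencourt~\cite{Di} proved that the ordinary Delaunay triangulation of $n$ points has a matching of size $\lfloor n/2\rfloor$. Babu, Biniaz, Maheshwari and Smid showed that this fails when disks are replaced by triangles.

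\begin{theo}[\cite{BBMS}]\label{th1}
For every set $P$ of $n$ points, $\TD{0}(P)$ has a matching of size $\lceil\frac{n-1}{3}\rceil$, and this bound is tight.
\end{theo}

Biniaz, Maheshwari and Smid~\cite{BMS} then studied the graphs of higher order, together with their blocking sets. A set $B$ disjoint from $R$ {\it blocks} $\TD{k}(R)$ if no two points of $R$ are adjacent in $\TD{k}(R\cup B)$.

\begin{theo}[\cite{BMS}]\label{th2}
Let $P$ be a set of $n$ points.
\begin{enumerate}
\item $\TD{1}(P)$ has a matching of size at least $\frac{2(n-1)}{5}$.
\item If $n$ is even, then $\TD{2}(P)$ has a perfect matching.
\item At least $\frac{(k+1)(n-1)}{3}$ points are needed to block $\TD{k}(P)$, and at least $\frac{n-1}{2}$ are needed when $k=0$.
\end{enumerate}
\end{theo}

Thus $k=1$ is the only order for which the matching problem was left open in~\cite{BMS}. To our knowledge, the bound $\frac{2(n-1)}{5}$ has not been improved since.

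\begin{prob}[\cite{BMS}]\label{pr1}
Find the tight lower bound on the size of a maximum matching in $\TD{1}(P)$.
\end{prob}

We solve Problem~\ref{pr1}.

\begin{theo}\label{th3}
For every set $P$ of $n$ points, $\TD{1}(P)$ has a matching of size $\lfloor\frac n2\rfloor$.
\end{theo}

Theorem~\ref{th3} is deduced from the following improvement of the blocking bound $\frac{2(n-1)}{3}$.

\begin{theo}\label{th4}
If $B$ blocks $\TD{1}(R)$, then $|B|\ge |R|-1$. For every odd value of $|R|$ there is an example with equality.
\end{theo}

Our plan resembles the one used by Huang, Ouyang and Dong~\cite{HOD} for 1-planar graphs of minimum degree 6. They use the Tutte--Berge formula to reduce the problem to a linear inequality between a vertex set $S$ and the components left by its removal. They shrink the components and apply an Euler-type bound, after analysing the geometry of the few configurations for which the count is too weak. Here each component is shrunk to one point, the Euler-type bound counts empty triangles, and the exceptional configurations are certain clusters of cyclically oriented faces.

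For proximity graphs, the use of Tutte's condition goes back to Dillencourt~\cite{Di}. The passage from blocking sets to matchings, and the device of surrounding the point set by far points, appear in the work of Biedl et al.~\cite{BBIJKL} on $\Theta_6$-graphs. The orientation that we use is due to Schnyder~\cite{Sc} (see also~\cite{BGHI}), and Lemmas~\ref{nbr} and~\ref{fan} are standard properties of it. The new part is the counting argument of Section~\ref{sec4}.

Section~\ref{sec2} fixes the notation and Section~\ref{sec3} contains the lemmas. Theorems~\ref{th3} and~\ref{th4} are proved in Section~\ref{sec4}, and Section~\ref{sec5} lists some questions that remain.

\section{Terminology and notation}\label{sec2}

For a graph $G$ and $S\subseteq V(G)$, we write $comp(G\backslash S)$ for the number of components of $G\backslash S$, and $odd(G\backslash S)$ for the number of those of odd order.

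Let $x(p)$, $y(p)$ and $z(p)$ be the inner products of a point $p$ with the unit vectors at angles $90^\circ$, $210^\circ$ and $330^\circ$. Then
$$x(p)+y(p)+z(p)=0 .$$
General position means that distinct points differ in each of the three coordinates. Everything below is invariant under permutations of $x,y,z$, so definitions and statements are given for one order of the coordinates only.

A {\it triangle} is a downward triangle, that is, a set $\{x\le\alpha,\ y\le\beta,\ z\le\gamma\}$ with $\alpha+\beta+\gamma>0$. Its {\it size} is $\alpha+\beta+\gamma$, and its interior is an {\it open triangle}. The smallest triangle containing $p$ and $q$ is denoted by $\tr(p,q)$. It is obtained by taking the maximum of each coordinate over $p$ and $q$. A third point $h$ of the point set that lies in $\tr(p,q)$ lies in its interior, and then $\tr(p,h)$ and $\tr(q,h)$ are proper subsets of $\tr(p,q)$.

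The {\it positive cones} of a point $a$ are $X(a)$, $Y(a)$, $Z(a)$, and its {\it negative cones} are $\nX(a)$, $\nY(a)$, $\nZ(a)$, where
\begin{align*}
X(a)&=\{x>x(a),\ y<y(a),\ z<z(a)\},\\
\nX(a)&=\{x<x(a),\ y>y(a),\ z>z(a)\}.
\end{align*}
Of any two points, exactly one lies in a positive cone of the other.

Let $Q$ be a nonempty point set. Choose three far points $w_x,w_y,w_z$ such that $w_x\in X(q)$, $w_y\in Y(q)$ and $w_z\in Z(q)$ for all $q\in Q$, and put $Q^+=Q\cup\{w_x,w_y,w_z\}$. For $a,b\in Q^+$, there is an {\it arc} $a\to b$ if $b$ lies in a positive cone of $a$ and $\tr(a,b)$ contains no third point of $Q^+$. Then $a$ is an {\it in-neighbor} of $b$, and $b$ is an {\it out-neighbor} of $a$. The {\it size} of the arc is that of $\tr(a,b)$.

If $b\in X(a)$, then $\tr(a,b)$ has size $x(b)-x(a)$, and $a\to b$ holds exactly when $b$ has the least $x$-coordinate in $X(a)\cap Q^+$. So each $a\in Q$ has exactly three out-neighbors, denoted by $a_x\in X(a)$, $a_y\in Y(a)$ and $a_z\in Z(a)$. Its in-neighbors belong to $Q$ and lie in its negative cones.

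A {\it face} is a set of three distinct points $u,v,w$ of $Q^+$ such that
\begin{itemize}
\item among the three, $u$ has the largest $x$, $v$ the largest $y$ and $w$ the largest $z$; and
\item the triangle $\{x\le x(u),\ y\le y(v),\ z\le z(w)\}$ contains no other point of $Q^+$.
\end{itemize}
We call $u$, $v$ and $w$ the {\it $x$-vertex}, {\it $y$-vertex} and {\it $z$-vertex} of the face. Any two of them are joined by an arc. Indeed, if $z(u)>z(v)$, then $u\to v$ with $v\in Y(u)$, and otherwise $v\to u$ with $u\in X(v)$. A face is {\it cyclic} if its three arcs form a directed cycle.

\section{Preliminary results}\label{sec3}

\begin{lemma}[Tutte--Berge \cite{Be}]\label{TB}
A maximum matching of an $n$-vertex graph $G$ has size
$\min_{S\subseteq V(G)}\frac12\big(n-odd(G\backslash S)+|S|\big)$.
\end{lemma}

In the rest of this section, all points belong to $Q^+$.

\begin{lemma}\label{nbr}
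An open triangle that contains a point $a$ and some other point contains an in-neighbor or an out-neighbor of $a$.
\end{lemma}

\begin{proof}
Choose a point $h\ne a$ in the open triangle such that $\tr(a,h)$ is minimal under inclusion. Then $\tr(a,h)$ contains no third point.
\end{proof}

\begin{lemma}\label{fan}
\begin{enumerate}
\item[(a)] Let $a\in Q$, and let $c_1,\dots,c_m$ be the in-neighbors of $a$ in $\nZ(a)$, listed by decreasing $x$. Put $c_0=a_x$ and $c_{m+1}=a_y$. Then $x$ decreases and $y$ increases along $c_0,\dots,c_{m+1}$. The faces with $z$-vertex $a$ are exactly the sets $\{a,c_j,c_{j+1}\}$ with $0\le j\le m$.
\item[(b)] There are at most $2|Q|+1$ faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be any point of $Q^+$, and take it as the origin. For each point $q$ with $z(q)<0$, put
$$\varphi(q)=\big(\max\{x(q),0\},\ \max\{y(q),0\}\big).$$
Call $q$ {\it minimal} if no other such point $q'$ has $\varphi(q')\le\varphi(q)$ in both coordinates. For $\alpha,\beta>0$, the open triangle $T(\alpha,\beta)=\{x<\alpha,\ y<\beta,\ z<0\}$ contains $q$ exactly when $\varphi(q)<(\alpha,\beta)$ in both coordinates. Hence a point of $\nZ(a)$ is minimal if and only if it is an in-neighbor of $a$. The only other minimal points are the out-neighbors of $a$ in $X(a)$ and $Y(a)$, when these exist.

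List the minimal points so that the first coordinate of $\varphi$ decreases. The second coordinate then increases. If $u$, $v$ and $a$ are the $x$-, $y$- and $z$-vertex of a face, then $u$ and $v$ are minimal and consecutive in the list, since otherwise $T(x(u),y(v))$ would contain a point. Conversely, if $u$ and $v$ are consecutive, then $T(x(u),y(v))$ contains no minimal point. It therefore contains no point at all, and $\{u,v,a\}$ is a face. This proves (a).

For (b), count the faces by their $z$-vertices. For $a\in Q\cup\{w_z\}$, let $m(a)$ be the number of points $q\in Q$ with $q_z=a$. These numbers add up to $|Q|$. By the above, there are at most $m(a)+2$ minimal points for $a$, so $a$ is the $z$-vertex of at most $m(a)+1$ faces. Neither $w_x$ nor $w_y$ is a $z$-vertex, because at most one point has a smaller $z$-coordinate than it. So there are at most $|Q|+(|Q|+1)$ faces.
\end{proof}

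For $a\in Q$ we keep the notation $c_0,\dots,c_{m+1}$. Similarly, let $d_1,\dots,d_\ell$ be the in-neighbors of $a$ in $\nY(a)$, listed by decreasing $x$, and put $d_0=a_x$ and $d_{\ell+1}=a_z$. Then $z$ increases along $d_0,\dots,d_{\ell+1}$. See Figure~\ref{f1}. By Lemma~\ref{fan}, the arc $a\to a_x$ lies in exactly two faces, namely $\{a,a_x,c_1\}$ and $\{a,a_x,d_1\}$.

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,>=stealth,
pt/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\foreach \t in {0,60,120}{\draw[gray] (\t:3.5)--(\t+180:3.5);}
\node at (90:3.5) {$X(a)$};   \node at (150:3.6) {$\nZ(a)$};
\node at (210:3.6) {$Y(a)$};  \node at (270:3.2) {$\nX(a)$};
\node at (330:3.6) {$Z(a)$};  \node at (30:3.6) {$\nY(a)$};
\node[pt] (a) at (0,0) {};    \node at (0.55,-0.13) {$a$};
\node[pt,label=above:$a_x$] (ax) at (0,2.4) {};
\node[pt,label=left:$c_1$] (c1) at (-1.4,1.8) {};
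\node[pt,label=left:$c_2$] (c2) at (-2.1,0.6) {};
\node[pt,label=below:$a_y$] (ay) at (-2,-1.2) {};
\node[pt,label=below:$g$] (g) at (0,-2) {};
\node[pt,label=below:$a_z$] (az) at (2,-1.2) {};
\node[pt,label=right:$d_1$] (d1) at (1.6,1) {};
\foreach \v in {ax,ay,az}{\draw[->,thick] (a)--(\v);}
\foreach \v in {c1,c2,g,d1}{\draw[->,thick] (\v)--(a);}
\draw[dashed] (ax)--(c1)--(c2)--(ay)--(g)--(az)--(d1)--(ax);
\end{tikzpicture}
\caption{The cones, neighbors and faces at a point $a$, with $m=2$ and $\ell=1$.}\label{f1}
\end{center}
\end{figure}

We call the arc $a\to a_x$ an {\it ear} if no in-neighbor $g\in\nX(a)$ of $a$ satisfies
\begin{equation}\label{earx}
y(g)<y(c_1)\quad\text{and}\quad z(g)<z(d_1).
\end{equation}
For later use we write out the same definition for $a\to a_y$. Let $g_1$ be the point of least $z$-coordinate among $a_z$ and the in-neighbors of $a$ in $\nX(a)$. Then $a\to a_y$ is an ear if no in-neighbor $h\in\nY(a)$ of $a$ satisfies
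\begin{equation}\label{eary}
x(h)<x(c_m)\quad\text{and}\quad z(h)<z(g_1).
\end{equation}

\begin{lemma}\label{ears}
Let $a\in Q$.
\begin{enumerate}
\item[(a)] At least two of the three arcs leaving $a$ are ears.
\item[(b)] If $a\to a_x$ is an ear, then $c_1$ and $d_1$ are adjacent in $\TD{1}(Q^+)$.
\item[(c)] If $a$ has an in-neighbor, then no face contains two ears leaving $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that neither $a\to a_x$ nor $a\to a_y$ is an ear. Take $g$ as in (\ref{earx}) and $h$ as in (\ref{eary}). Then $z(g)<z(d_1)\le z(h)<z(g_1)\le z(g)$, a contradiction.

(b) The open triangle $T=\{x<x(a_x),\ y<y(c_1),\ z<z(d_1)\}$ contains $a$. It contains no $c_j$ and no $d_j$, and by the definition of an ear it contains no in-neighbor of $a$ in $\nX(a)$. By Lemma~\ref{nbr}, $a$ is the only point in $T$. Since the interior of $\tr(c_1,d_1)$ lies in $T$, the claim follows.

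(c) Suppose that a face contains both $a\to a_x$ and $a\to a_y$. Then $m=0$ and $c_1=a_y$, so all in-neighbors of $a$ lie in $\nX(a)\cup\nY(a)$. Let $g$ be the one with the least $z$-coordinate. By symmetry, assume that $g\in\nX(a)$. Lemma~\ref{fan}(a), applied in $\nX(a)$, gives $y(g)<y(a_y)$ and $z(g)<z(a_z)$. Together with the choice of $g$, this yields (\ref{earx}). So $a\to a_x$ is not an ear.
\end{proof}

\section{The proofs of Theorems~\ref{th3} and~\ref{th4}}\label{sec4}

We begin by reducing Theorem~\ref{th3} to the inequality of Theorem~\ref{th4}.

\begin{prop}\label{red}
Suppose that
\begin{equation}\label{star}
|R|\le |B|+1 \tag{$*$}
\end{equation}
whenever $B$ blocks $\TD{1}(R)$. Let $G=\TD{1}(P)$. Then $comp(G\backslash S)\le |S|+1$ for all $S\subseteq P$, and Theorem~\ref{th3} holds.
\end{prop}

\begin{proof}
Let $R$ consist of one point from each component of $G\backslash S$, and take distinct $p,p'\in R$. Consider the pairs of points of $P\setminus S$ that lie in $\tr(p,p')$ and belong to different components. Choose such a pair $u,v$ with $\tr(u,v)$ minimal under inclusion. A third point of $P\setminus S$ in $\tr(u,v)$ would form a smaller pair with $u$ or with $v$, so there is none. As $uv\notin E(G)$, the triangle $\tr(u,v)\subseteq\tr(p,p')$ contains at least two points of $S$. Hence $S$ blocks $\TD{1}(R)$, and (\ref{star}) gives $comp(G\backslash S)\le|S|+1$. By Lemma~\ref{TB}, $G$ has a matching of size at least $\frac{n-1}{2}$.
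\end{proof}

From now on, $R$ is nonempty, $B$ blocks $\TD{1}(R)$, and $Q=R\cup B$. Color the points of $R$ {\it red} and all other points of $Q^+$ {\it blue}. No two red points are adjacent in $\TD{1}(Q^+)$. In particular, a face has at most one red vertex. A face with no red vertex is called {\it blue}.

A point of $B$ is {\it poor} if its three out-neighbors are blue. We shall see that (\ref{star}) follows once there are at least as many blue faces as poor points. The obstacle is formed by the following faces.

A face is {\it bad} if it is cyclic, its three vertices are poor, and its three arcs are ears. Join two bad faces when they share an arc, and call the components of the resulting graph {\it clusters}. The arcs of a cluster $K$ are the arcs of its faces, and each arc belongs to at most one cluster. An arc of $K$ is {\it inner} if both faces containing it belong to $K$, and it is a {\it boundary arc} otherwise.

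A cluster with $s$ faces has at least $s-1$ inner arcs. We call it {\it deficient} if exactly $s-1$ of its arcs lie in two blue faces. In that case it has exactly $s-1$ inner arcs, and every blue face containing an arc of the cluster belongs to the cluster.

In Subsection~\ref{sec41} we assign to the deficient clusters distinct poor points, each with three ears. In Subsection~\ref{sec42} we use these points to count the blue faces, and Subsection~\ref{sec43} completes the proofs.

\subsection{Local properties of deficient clusters}\label{sec41}

Let $K$ be a deficient cluster and let $a\to b$ be an arc of $K$. After permuting the coordinates, we may assume that $b=a_x$. Define the points $c_j$ and $d_j$ as in Section~\ref{sec3}. Let $p$ be the first red point among $c_1,\dots,c_m$, and let $p'$ be the first red point among $d_1,\dots,d_\ell$, when these exist.

\begin{prop}\label{sides}
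One of the following holds:
\begin{enumerate}
\item[(i)] $p=c_1$;
\item[(ii)] $\{a,b,c_1\}\in K$ and $p=c_2$;
\item[(iii)] $\{a,b,c_1\}\in K$, $m=1$, $p$ does not exist, and $a\to a_y$ is an arc of $K$.
\end{enumerate}
The same is true with $d_j,\ell,p',a_z$ in place of $c_j,m,p,a_y$.
\end{prop}

\begin{proof}
Since $a$ is poor, $a_y$ is blue. So (i) holds if $c_1$ is red. Suppose that $c_1$ is blue. Then $\{a,b,c_1\}$ is a blue face containing an arc of $K$, so it belongs to $K$. It is cyclic, so $c_1\to a$ and $m\ge1$. The other face containing $c_1\to a$ is $\{a,c_1,c_2\}$. If $c_2$ is red, then (ii) holds. Otherwise this face belongs to $K$ and is cyclic. Then $a\to c_2$, so $c_2=a_y$ and (iii) holds.
\end{proof}

We call the arc $a\to b$ {\it weak} if both of the following conditions hold:
\begin{enumerate}
\item[(W1)] if $c_1$ is blue and $p'$ exists, then $x(p')<x(c_1)$;
\item[(W2)] if $d_1$ is blue and $p$ exists, then $x(p)<x(d_1)$.
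\end{enumerate}
This definition is symmetric in $y$ and $z$. For a boundary arc it has a simple form. Such an arc is weak exactly when the red vertex of one of its faces has a smaller $x$-coordinate than the third vertex of its face in $K$. If the head of the arc lies in the cone $Y$ or $Z$ of its tail, the coordinate to be compared is $y$ or $z$, respectively.

\begin{prop}\label{exists}
Every deficient cluster has a weak arc.
\end{prop}

\begin{proof}
Let $K$ be a deficient cluster with $s$ faces. We may assume that no boundary arc of $K$ is weak. In each face of $K$, choose an arc of largest size, and let the face {\it mark} the arc that follows it on the directed cycle.

Suppose that the face $\{a,b,c_1\}$ marks $a\to b$, where $b=a_x$, and take $a$ as the origin. The arc $c_1\to a$ has size $-z(c_1)=x(c_1)+y(c_1)$, and the arc $b\to c_1$ has size $y(c_1)-y(b)$. The first size is at least the second, so
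\begin{equation}\label{mark}
x(c_1)\ge -y(b).
\end{equation}

We claim that $a\to b$ is an inner arc. Otherwise $d_1$ is red. Since $a$ and $b$ are poor, the face $\{a,b,d_1\}$ has the arcs $d_1\to a$ and $d_1\to b$. The first gives $z(d_1)>0$. As $b$ is the $x$-vertex of this face, the second gives $y(d_1)>y(b)$. Therefore
$$x(d_1)=-y(d_1)-z(d_1)<-y(b)\le x(c_1).$$
So $a\to b$ is a weak boundary arc, contrary to our assumption.

Thus each of the $s$ faces marks one of the $s-1$ inner arcs, and some arc is marked by both of its faces. Call this arc $a\to b$, again with $b=a_x$ and with $a$ as the origin. Then $c_1$ and $d_1$ are blue. By (\ref{mark}) and its counterpart with $y$ and $z$ exchanged,
$$x(c_1)\ge -y(b)\qquad\text{and}\qquad x(d_1)\ge -z(b).$$

Suppose that $p$ exists. By Proposition~\ref{sides}, $p=c_2$. So $c_1\to a$ is a boundary arc, lying in the faces $\{a,b,c_1\}\in K$ and $\{a,c_1,p\}$. This arc is not weak and $a\in Z(c_1)$, so $z(b)<z(p)$. Since $y(p)>0$, we obtain
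$$x(p)<-z(p)<-z(b)\le x(d_1).$$
This proves (W2), and (W1) follows by symmetry. Hence $a\to b$ is weak.
\end{proof}

\begin{prop}\label{three}
Let $a\to a_x$ be a weak arc of a deficient cluster.
\begin{enumerate}
\item[(a)] If $p$ and $p'$ both exist, then $a$ has an in-neighbor $g\in\nX(a)$ with $y(g)<y(p)$ and $z(g)<z(p')$.
\item[(b)] If $p$ exists and $a$ has an in-neighbor $h\in\nY(a)$ with $x(h)<x(p)$, then $p'$ exists and $z(p')\le z(h)$.
\item[(c)] All three arcs leaving $a$ are ears.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The interior of $\tr(p,p')$ is
$$T=\big\{x<\max\{x(p),x(p')\},\ y<y(p),\ z<z(p')\big\},$$
and it contains $a$. The red points $p$ and $p'$ are not adjacent in $\TD{1}(Q^+)$, so $T$ contains a second point. By Lemma~\ref{nbr}, $T$ contains a neighbor $g$ of $a$.

The point $a_x$ is not in $T$, because its $x$-coordinate is too large. No $c_j$ from $p$ onwards is in $T$, because $y(c_j)\ge y(p)$. By Proposition~\ref{sides}, the only remaining $c_j$ is $c_1$, in the case $p=c_2$. Then $x(c_1)>x(p)$, and $x(c_1)>x(p')$ by (W1), so $c_1\notin T$. In the same way, no $d_j$ is in $T$. Hence $g$ is an in-neighbor of $a$ in $\nX(a)$.

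(b) We have $h=d_j$ for some $1\le j\le\ell$. If $d_1$ is red, then $p'=d_1$ and the claim holds. If $d_1$ is blue, then $j\ge2$ by (W2). So $\ell\ge2$, and Proposition~\ref{sides} gives $p'=d_2$. Thus $z(p')\le z(h)$.

(c) The arc $a\to a_x$ lies in a bad face, so it is an ear. By symmetry, it remains to treat $a\to a_y$. If $p$ does not exist, this arc lies in a bad face by Proposition~\ref{sides}, so it is an ear. Suppose that $p$ exists and that some in-neighbor $h\in\nY(a)$ satisfies (\ref{eary}). Then $x(h)<x(c_m)\le x(p)$. By (b) and (a), there is an in-neighbor $g\in\nX(a)$ with
$$z(g)<z(p')\le z(h)<z(g_1).$$
This contradicts the definition of $g_1$.
\end{proof}

\begin{prop}\label{inj}
Weak arcs of two distinct deficient clusters have distinct tails.
\end{prop}

\begin{proof}
Suppose that $K\ne K'$ have weak arcs with the same tail $a$. These arcs are distinct, so we may assume that $a\to a_x$ is weak in $K$ and $a\to a_y$ is weak in $K'$. Let $p$ and $p'$ refer to $a\to a_x$. Let $q$ and $q'$ be the corresponding points for $a\to a_y$, obtained by exchanging $x$ and $y$. So $q$ is the last red point among $c_1,\dots,c_m$, and $q'$ is the red in-neighbor of $a$ in $\nX(a)$ with the least $z$-coordinate.

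If $p$ does not exist, then $a\to a_y$ is an arc of $K$ by Proposition~\ref{sides}, which is impossible. So $p$ and $q$ exist, and
$$x(q)\le x(p),\qquad y(p)\le y(q).$$
If neither $p'$ nor $q'$ exists, then Proposition~\ref{sides} shows that $a\to a_z$ is an arc of both $K$ and $K'$, which is also impossible. By symmetry, we may assume that $p'$ exists.

We now apply Proposition~\ref{three} four times.
\begin{itemize}
\item By (a) for $a\to a_x$, there is an in-neighbor $g\in\nX(a)$ with $y(g)<y(p)\le y(q)$ and $z(g)<z(p')$.
\item By (b) for $a\to a_y$, the point $q'$ exists and $z(q')\le z(g)$.
\item By (a) for $a\to a_y$, there is an in-neighbor $h\in\nY(a)$ with $x(h)<x(q)\le x(p)$ and $z(h)<z(q')$.
\item By (b) for $a\to a_x$, we have $z(p')\le z(h)$.
\end{itemize}
Together these give $z(p')\le z(h)<z(q')\le z(g)<z(p')$, a contradiction.
\end{proof}

\subsection{Counting the blue faces}\label{sec42}

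Let $N$ be the set of poor points, and let $t$ be the number of blue faces.

\begin{prop}\label{count}
$t\ge|N|$.
\end{prop}

\begin{proof}
Let $N^+$ be the set of poor points that have an in-neighbor. We use three further quantities:
\begin{itemize}
\item $\kappa$ is the number of bad faces;
\item $D$ is the number of ears that leave a point of $N^+$ and lie in two blue faces;
\item $H$ is the number of points of $N^+$ whose three outgoing arcs are all ears.
\end{itemize}
Say that a poor point $a$ {\it claims} a blue face if that face contains an ear leaving $a$. We count the claims in two ways.

If $a\in N\setminus N^+$, then the three arcs leaving $a$ are ears and the three faces at $a$ are blue. So $a$ claims three faces. Now let $a\in N^+$. By Lemma~\ref{ears}(b), the third vertices of the two faces containing an ear are not both red. So each ear leaving $a$ lies in at least one blue face. By Lemma~\ref{ears}(a) and (c), there are at least two such ears, and no face contains two of them. Hence the total number of claims is at least $2|N|+D+H$.

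If a face is claimed by all three of its vertices, then these vertices are poor and each is the tail of an ear in the face. So the face is bad. Every other blue face is claimed at most twice. It follows that
\begin{equation}\label{claims}
2t+\kappa\ge 2|N|+D+H.
\end{equation}

The vertices of a bad face belong to $N^+$, and its arcs are ears. So a cluster with $s$ faces has at least $s$ arcs counted by $D$, unless it is deficient, in which case it has $s-1$. Distinct clusters have no arc in common. Hence $\kappa$ is at most $D$ plus the number of deficient clusters.

By Proposition~\ref{exists}, we can choose a weak arc in each deficient cluster. The tails of these arcs are counted by $H$, by Proposition~\ref{three}(c), and they are distinct, by Proposition~\ref{inj}. Thus $\kappa\le D+H$, and (\ref{claims}) gives $t\ge|N|$.
\end{proof}

\subsection{Applying the count to prove Theorems~\ref{th3} and~\ref{th4}}\label{sec43}

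\begin{proof}[Proof of Theorem~\ref{th4}]
Let $I$ be the number of arcs with a red head. By Lemma~\ref{fan}(a), a red point with $i$ in-neighbors lies in exactly $3+i$ faces. No face has two red vertices, so Lemma~\ref{fan}(b) gives
\begin{equation}\label{euler}
3|R|+I+t\le 2(|R|+|B|)+1.
\end{equation}
Each point of $B\setminus N$ is the tail of an arc with a red head, so $I\ge|B|-|N|$. By Proposition~\ref{count}, $I+t\ge|B|$. Substituting this in (\ref{euler}) yields $|R|\le|B|+1$, which is (\ref{star}).

For the examples with equality, start with one red point and no blue point. Suppose that for any two red points $p,p'$ the interior of $\tr(p,p')$ contains two blue points. Choose a red point $p$ and a small $\varepsilon>0$. Replace $p$ by three red points whose coordinates relative to $p$ are
$$\varepsilon(-2,1,1),\qquad \varepsilon(1,-2,1),\qquad \varepsilon(1,1,-2),$$
perturbed slightly into general position. Add two blue points very close to the old position of $p$. The triangle of any two new red points contains both new blue points in its interior. If $\varepsilon$ is small enough, the triangle of a new and an old red point still contains two old blue points in its interior. So the blocking property is preserved, while $|R|$ and $|B|$ both increase by 2. This gives $|B|=|R|-1$ for every odd value of $|R|$.
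\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We have just proved (\ref{star}), so the theorem follows from Proposition~\ref{red}.
\end{proof}

\section{Further study}\label{sec5}

Theorems~\ref{th1} and~\ref{th3} determine the guaranteed size of a matching in $\TD{k}(P)$ for every $k$. It is $\lceil\frac{n-1}{3}\rceil$ for $k=0$ and $\lfloor\frac n2\rfloor$ for $k\ge1$.

The blocking problem is now settled for $k\le1$ and odd $|R|$, but our proof does not extend to larger $k$. If $k+1$ blue points are added in each step of the construction in Subsection~\ref{sec43}, one obtains blocking sets of size $\frac{(k+1)(|R|-1)}{2}$. We expect that this is optimal.

\begin{conj}
For every $k\ge2$, a set that blocks $\TD{k}(R)$ has at least $\frac{(k+1)(|R|-1)}{2}$ points.
\end{conj}

It is proved in~\cite{BMS} that $\TD{7}(P)$ is Hamiltonian. In our examples, $\TD{1}(R\cup B)$ has an independent set $R$ containing more than half of its vertices, so it has no Hamiltonian cycle. The following questions remain.

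\begin{prob}
\begin{enumerate}
\item Does $\TD{1}(P)$ always have a Hamiltonian path? By Proposition~\ref{red}, it satisfies the necessary condition $comp(G\backslash S)\le|S|+1$.
\item Is $\TD{2}(P)$ Hamiltonian whenever $|P|\ge3$?
\end{enumerate}
\end{prob}

\end{document}
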